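\documentclass[10pt, a4paper]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{subsection}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{definition}
\newtheorem{comment}[equation]{Comment}

\newcommand{\cc}{\mathcal}
\newcommand{\Ph}{\mathcal{P}h}

\begin{document}

\title{On the representation of Atomic and Boolean topoi by their phantom points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

{\sc introduction} \vspace{1ex}

Galois theory recovers a topos from the symmetries of a point. Pointed Galois topoi correspond to prodiscrete localic groups \cite{M2}, and pointed connected atomic topoi to general localic groups \cite{JT}, \cite{D1}. Bunge \cite{Bu} and Kennison \cite{K} removed the point from the first statement. In \cite{D2} Dubuc shows that in all these cases the representing groupoid is a groupoid of points. When there are points, it is the localic groupoid $l\cc{P}oints(\cc{E})$, whose space of objects is discrete. For an arbitrary Galois topos it is an inverse limit of discrete groupoids, whose objects he calls \emph{phantom points}.

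One case is left open in \cite[\S 4]{D2}, that of an atomic topos which need not have points. Such topoi exist \cite{Mk}. Dubuc asks for a groupoid of phantom points, attached to the topos canonically and functorially, whose representation theorem contains both the pointed and the prodiscrete theories. We construct this groupoid, and determine how far each of the requirements can be met.

We call \emph{phantom point} a point parametrized by a localic space in which every cover can be refined by a partition, and all of whose fibres are sums of complemented opens. In section \ref{phantom} we show that the phantom points of bounded size of a Boolean topos are classified by a localic groupoid, whose spaces of objects and of arrows are both prodiscrete. In section \ref{fundamental} we prove that \emph{a topos is the classifying topos of a groupoid of its phantom points if and only if it is Boolean}, and that \emph{the connected atomic topoi are exactly the classifying topoi of the connected groupoids in the category of prodiscrete spaces}. On ordinary points the groupoid gives back $l\cc{P}oints(\cc{E})$. For a Galois topos it is the bilimit of Dubuc's system of discrete groupoids.

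One would like a single small groupoid for each atomic topos, functorial in all geometric morphisms. This is impossible, because a topos may have a proper class of points. We prove that this kind of obstruction is the only one, even for arbitrary topoi: \emph{a class of topoi and morphisms, containing the equivalences, has a functorial representation by localic groupoids if and only if it is locally small} (theorem \ref{functoriality}). In particular, Galois topoi embed fully in the 2-category of localic groupoids and continuous functors.

Finally, phantom points are needed already for Galois topoi. In section \ref{pointless} we show that \emph{a Galois topos with at most $\aleph_1$ Galois generators has a point, and there is one with $\aleph_2$ generators which has none}. This disproves the main theorem of \cite{D3}, which asserts that every Galois topos has a point.

Our tool for descent is the theorem of Joyal and Tierney, and the idea of making the fibres countable by a change of base is theirs as well (see also Freyd \cite{F}). Their groupoid, which represents an arbitrary topos, has been presented explicitly by Manuell and Wrigley \cite{MW1}. Its space of objects parametrizes subquotients of $\mathbb{N}$ and is in general not prodiscrete. Its universal property and functoriality \cite{M1}, \cite{MW2} hold after inverting the weak equivalences, an operation which identifies all the groupoids obtained from open covers of a given topos. No such localization is made here. Groupoids of ordinary models, for topoi with enough points, are studied in \cite{BM} and \cite{AF}. The relation between atomicity and the openness of $(d_0,d_1)$ is due to Moerdijk \cite[4.7]{M1}.

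\tableofcontents

\section{Background and notation}

Topoi are Grothendieck topoi over the topos $\cc{S}$ of sets, with structure morphism $\gamma$. We use the axiom of choice. Limits of topoi are bilimits. A topos is \emph{atomic} if every object is a sum of atoms.

A \emph{space} is the formal dual of a locale, and is identified with its topos of sheaves. It is \emph{non-empty} if $0 \neq 1$, and \emph{Boolean} if every open is complemented. If $Y$ is non-empty, every projection $Y \times Z \to Z$ is an open surjection. A \emph{partition} is a cover by pairwise disjoint opens.

We write $[\cc{F},\cc{E}]$ for the groupoid of geometric morphisms and natural isomorphisms. For localic groupoids, $[\cc{H},\cc{G}]$ is the groupoid of continuous functors and continuous natural transformations. A space is also regarded as a groupoid with only identity arrows. References to \cite{D2} follow the numbering of its revised arXiv version.

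\subsection{Open morphisms and descent}

A localic groupoid $\cc{H} = (H_1 \rightrightarrows H_0)$ has a classifying topos $\cc{BH}$ of equivariant sheaves, with a surjection $\pi: H_0 \to \cc{BH}$. A morphism $\cc{BH} \to \cc{E}$ amounts to a morphism $q: H_0 \to \cc{E}$ together with an isomorphism $qd_0 \cong qd_1$ satisfying the cocycle condition \cite{M1}.

Let $p: Y \to \cc{E}$ be a morphism from a space. Then $Y \times_{\cc{E}} Y$ is a space, and it is the space of arrows of a localic groupoid $\cc{G}(p)$ with space of objects $Y$. There is a canonical morphism $\mu: \cc{BG}(p) \to \cc{E}$ with $\mu\pi \cong p$. We shall use the following known results.

\begin{theorem} \label{known} \leavevmode
\begin{enumerate}
\item[a)] If $p$ is an open surjection, $\mu$ is an equivalence \cite[VIII]{JT}.
\item[b)] Open morphisms and open surjections are stable under pullback \cite[VII.1]{JT}.
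\item[c)] The diagonal $\cc{E} \to \cc{E} \times \cc{E}$ of an atomic topos is open \cite[VII.4]{JT}.
\item[d)] In any topos, a space presented by a poset with a top element and a stable system of inhabited covers is open and surjective over the base \cite[V.3]{JT}.
\item[e)] Every topos receives a surjection from a Boolean space \cite{Ba}.
\item[f)] A morphism is open if and only if its inverse image preserves universal quantification \cite[C3.1]{J}.
\item[g)] If $\cc{C} \subset \cc{E}$ is a small full generating subcategory closed under finite limits, the morphisms $\cc{F} \to \cc{E}$ correspond to the left exact functors $\cc{C} \to \cc{F}$ that preserve epimorphic families \cite[C2.3]{J}. \qed
\end{enumerate}
\end{theorem}

\begin{lemma} \label{booleanopen}
Every morphism into a Boolean topos is open.
\end{lemma}
\begin{proof}
In any topos $\forall_u U = \neg \exists_u \neg U$ when $U$ is complemented. Inverse images preserve images and complements, so \ref{known} f) applies.
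\end{proof}

\begin{lemma} \label{kernel}
For any $p: Y \to \cc{E}$ and any localic groupoid $\cc{H}$, the functor
$$[\cc{H}, \cc{G}(p)] \longrightarrow [\cc{BH}, \cc{E}], \qquad \varphi \mapsto \mu \circ \cc{B}\varphi,$$
is full and faithful. A morphism $f$ is in its essential image if and only if $f\pi$ factors through $p$ up to isomorphism.
\end{lemma}
\begin{proof}
A natural transformation $\varphi \to \psi$ is a map $H_0 \to Y \times_{\cc{E}} Y$ over $(\varphi_0,\psi_0)$, that is, an isomorphism $p\varphi_0 \cong p\psi_0$. Naturality says that it respects the two cocycles. This gives the first assertion.

Suppose $f\pi \cong py$. The cocycle of $f$ becomes an isomorphism $pyd_0 \cong pyd_1$, hence a map $H_1 \to Y \times_{\cc{E}} Y$. The cocycle condition makes this a functor $\varphi$ with $\varphi_0 = y$, and $\varphi$ induces $f$. The converse is clear.
\end{proof}

\subsection{Prodiscrete and ultraparacompact spaces}

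A map from $Y$ to a localic product $\prod_i D_i$ of discrete spaces is a family of partitions $([x_i = d])_{d \in D_i}$ of $Y$. The finite meets of the opens $[x_i = d]$ are the \emph{basic opens} of the product.

\begin{definition}
A space is \emph{prodiscrete} if it is a closed subspace of a product of discrete spaces, that is, if it is obtained from such a product by declaring some basic opens to be empty. A space is \emph{ultraparacompact} if every open cover is refined by a partition.
\end{definition}

The prodiscrete spaces are the inverse limits of discrete spaces: a closed subspace of $\prod_i D_i$ is the limit, over the finite sets of indices, of the sets of tuples that it does not exclude. A groupoid in the category of prodiscrete spaces need not be an inverse limit of discrete groupoids. The localic group of permutations of $\mathbb{N}$ is an example.

The next lemma is the zero-dimensional form of Isbell's theorem on products of paracompact locales \cite{I}.

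\begin{lemma} \label{ultra}
Boolean spaces and prodiscrete spaces are ultraparacompact.
\end{lemma}
\begin{proof}
In a Boolean space, well-order the cover and subtract from each member the join of its predecessors.

Let $\cc{U}$ be a cover of $\prod_i D_i$. The opens of the product correspond to the downward closed sets of basic opens which are closed under the covers $b = \bigvee_d \, b \wedge [x_i = d]$. Let $J$ be the set of basic opens that have a partition into opens each contained in a member of $\cc{U}$. It is downward closed. It is closed under the above covers, because they are partitions. Thus $J$ corresponds to an open. This open contains all members of $\cc{U}$, so $1 \in J$.

A cover of a closed subspace extends to a cover of the product by adjoining the open complement. Refine this cover and restrict.
\end{proof}

On an ultraparacompact space every sheaf with global support has a global section, obtained by gluing local sections over a partition. We record a consequence.

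\begin{lemma} \label{discrete}
If $\Gamma$ is a discrete groupoid and $H_0$ is ultraparacompact, then $\cc{B}: [\cc{H},\Gamma] \to [\cc{BH}, \cc{B}\Gamma]$ is an equivalence.
\end{lemma}
\begin{proof}
The morphism $\pi: \Gamma_0 \to \cc{B}\Gamma$ is the slice at the sum $T$ of the representables, and $\Gamma = \cc{G}(\pi)$. A factorization of $q: H_0 \to \cc{B}\Gamma$ through $\pi$ is a global section of $q^*T$. One exists because $T$ has global support. Apply \ref{kernel}.
\end{proof}

The following is the familiar device of adding witnesses.

\begin{lemma} \label{witness}
Let $\Pi$ be a prodiscrete space. Let $Z \subset \Pi$ be the subspace defined by a set of inequalities $U \leq \bigvee_{i \in I} V_i$, where $U$ and the $V_i$ are complemented opens. Then there are a prodiscrete space $Z'$ and a map $Z' \to Z$ through which every map from an ultraparacompact space to $Z$ factors.
\end{lemma}
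\begin{proof}
For each inequality, multiply $\Pi$ by the discrete space $I \sqcup \{\bot\}$, with coordinate $w$. Let $Z'$ be the closed subspace of this product in which all the opens $[w = \bot] \wedge U$ and $[w = i] \wedge \neg V_i$ are empty. On $Z'$ we have $U \leq \bigvee_i [w = i] \leq \bigvee_i V_i$, so $Z'$ projects into $Z$.

Let $y: Y \to Z$ with $Y$ ultraparacompact. For each inequality, $y^*\neg U$ and the $y^*V_i$ cover $Y$. Refine this cover by a partition, and merge pieces so that it is indexed by $I \sqcup \{\bot\}$. These partitions define the coordinates $w$ of a lifting of $y$.
\end{proof}

\subsection{Connected groupoids}

\begin{definition}
A localic groupoid $\cc{G}$ is \emph{locally transitive} if the map $(d_0,d_1): G_1 \to G_0 \times G_0$ is open. It is \emph{connected} if, in addition, this map is surjective and $G_0$ is non-empty.
\end{definition}

When $G_0$ is discrete the openness is automatic, and we recover the connected groupoids of \cite{D2}. For completeness we prove the following fact (compare \cite[4.7]{M1}).

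\begin{proposition} \label{transitive}
If $\cc{G}$ is locally transitive, $\cc{BG}$ is atomic. In this case $\cc{BG}$ is connected if and only if $\cc{G}$ is connected.
\end{proposition}
\begin{proof}
Let $M \to G_0$ be an equivariant sheaf, and consider
$$r: M \times_{G_0} G_1 \to M \times M, \qquad (x,g) \mapsto (x,gx).$$
Its composite with the local homeomorphism $M \times M \to M \times G_0$ is a pullback of $(d_0,d_1)$. So $r$ is open, and its image $W$ is an open equivalence relation on $M$.

Since $W$ contains the diagonal, $M$ is covered by the non-empty opens $V$ with $V \times V \leq W$. Let $V, V'$ be two of them. If $V \times V'$ meets $W$, it contains a non-empty rectangle $O \times O' \leq W$. By transitivity the surjection $V \times O \times O' \times V' \to V \times V'$ lands in $W$, so $V \times V' \leq W$. In the same way, the condition $V \times V' \leq W$ is an equivalence relation on this cover. The joins $A_i$ of its classes form a partition of $M$, and $W = \bigvee_i A_i \times A_i$.

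The subobjects of $M$ are the opens $U$ with $W \wedge (U \times M) = W \wedge (M \times U)$. This means $(U \wedge A_i) \times A_i = A_i \times (U \wedge A_i)$ for all $i$, which holds exactly when each $U \wedge A_i$ is $0$ or $A_i$. Thus $M$ is the sum of the atoms $A_i$. For $M = G_0$, there is exactly one $A_i$ if and only if $\cc{G}$ is connected.
\end{proof}

\section{The localic groupoid of phantom points} \label{phantom}

\subsection{Phantom points and gauges}

Let $\kappa$ be an infinite cardinal. A sheaf on a space has \emph{width $\leq \kappa$} if it is isomorphic to a sum $\sum_{\xi < \kappa} U_\xi$ of complemented opens, some of which may be empty. Equivalently, it is a complemented subobject of $\gamma^*\kappa$.

\begin{definition} \label{phantomdef}
A \emph{phantom point} of a topos $\cc{E}$ is a morphism $q: Y \to \cc{E}$ from an ultraparacompact space such that $q^*X$ is a sum of complemented opens for every object $X$.
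\end{definition}

For $Y = 1$ these are the ordinary points. Phantom points are stable under composition with any geometric morphism $\cc{E} \to \cc{F}$, and with any map $Y' \to Y$ from an ultraparacompact space.

The ordinary points may already form a proper class, so a small groupoid requires a bound on the fibres. Call a set of objects \emph{ample} if every object is isomorphic to a sum of members of the set.

\begin{lemma} \label{ample}
Every Boolean topos has an ample set. On a Boolean space, every sheaf is a sum of complemented opens.
\end{lemma}
\begin{proof}
Take representatives of the subobjects of the quotients of a set of generators. Any object $X$ is the union of a well-ordered family of subobjects $X_i$ which are quotients of generators, and then $X = \sum_i (X_i \setminus \bigcup_{j<i} X_j)$. For a space, take the opens as generators.
\end{proof}

\begin{definition}
A \emph{gauge} on a Boolean topos is a function $s$ from an ample set to the infinite cardinals. A phantom point $q$ is \emph{$s$-bounded} if $q^*X$ has width $\leq s(X)$ for every $X$ in the domain of $s$.
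\end{definition}

Every phantom point is bounded by some gauge. On an atomic topos each infinite cardinal $\kappa$ defines a gauge, namely the constant function on a set of representatives of the atoms. The notion of $\kappa$-bounded phantom point involves no choices.

\subsection{The generic phantom point}

In this subsection $\cc{E}$ is a Boolean topos and $s$ is a gauge.

\begin{proposition} \label{generic}
There is an $s$-bounded phantom point $p: G_0 \to \cc{E}$ through which every $s$-bounded phantom point factors up to isomorphism, and such that $G_0$ and $G_1 = G_0 \times_{\cc{E}} G_0$ are prodiscrete.
\end{proposition}
\begin{proof}
Let $\cc{C} \subset \cc{E}$ be a small full subcategory which contains the domain of $s$ and is closed under finite limits. For each new object $X$ choose a decomposition $X \cong \sum_i X_i$ into objects of the domain, and set $s(X) = \aleph_0 + \sum_i s(X_i)$. This does not change the class of bounded phantom points.

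Let $\Pi$ be a product of two-point discrete spaces, with one factor for each symbol
$$[\xi \in X], \qquad [f\xi = \eta] \qquad (f: X \to X' \text{ in } \cc{C},\ \ \xi < s(X),\ \ \eta < s(X')).$$
Each symbol also denotes the complemented open where its coordinate is $1$. Let $Z \subset \Pi$ be defined by the following inequalities.
\begin{enumerate}
\item[i)] For each $f: X \to X'$,
$$[f\xi = \eta] \leq [\xi \in X] \wedge [\eta \in X'], \qquad [\xi \in X] \leq \bigvee\nolimits_\eta [f\xi = \eta],$$
and the terms of this join are pairwise disjoint.
\item[ii)] $[\xi \in X] \leq [id_X \, \xi = \xi]$ and $[f\xi = \eta] \wedge [g\eta = \zeta] \leq [(gf)\xi = \zeta]$.
\item[iii)] The opens $[\xi \in 1]$ are pairwise disjoint and cover.
\item[iv)] For each pullback square $fu = gv$ in $\cc{C}$,
$$[f\xi = \zeta] \wedge [g\eta = \zeta] \leq \bigvee\nolimits_\rho [u\rho = \xi] \wedge [v\rho = \eta],$$
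and the terms of this join are pairwise disjoint.
\item[v)] For each epimorphic family $f_i: X_i \to X$ in $\cc{C}$, $[\xi \in X] \leq \bigvee_{i,\eta} [f_i\eta = \xi]$.
\end{enumerate}
They say that, over $Z$, the assignment $X \mapsto \sum_\xi [\xi \in X]$ is a left exact functor preserving epimorphic families. By \ref{known} g) it defines a morphism $Z \to \cc{E}$. All the inequalities have the form required in \ref{witness}, disjointness being the case $I = \emptyset$. Let $G_0 = Z'$, and let $p$ be the composite $G_0 \to Z \to \cc{E}$. For $X \in \cc{C}$ the sheaf $p^*X$ has width $\leq s(X)$. Every object is a sum of objects of $\cc{C}$, and $G_0$ is ultraparacompact by \ref{ultra}. So $p$ is an $s$-bounded phantom point.

Let $q: Y \to \cc{E}$ be another one. For $X \in \cc{C}$ choose an isomorphism $q^*X \cong \sum_{\xi < s(X)} U_{X,\xi}$ with complemented summands. Interpret $[\xi \in X]$ as $U_{X,\xi}$, and $[f\xi = \eta]$ as the part of $U_{X,\xi}$ which $q^*f$ sends into the summand $\eta$. The latter is complemented, being a member of a partition of $U_{X,\xi}$. We obtain a map $Y \to Z$ which induces $q$. It lifts to $G_0$ by \ref{witness}.

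A map from a space $T$ to $G_1$ consists of maps $a, b: T \to G_0$ and a natural isomorphism $\theta: a^*p^* \to b^*p^*$ of functors on $\cc{C}$. For each $X \in \cc{C}$ and $\xi < s(X)$, record the values of $\theta_X$ and of $\theta_X^{-1}$ at $\xi$ by two partitions of $T$ indexed by $s(X) \sqcup \{\bot\}$. Such a family of partitions comes from a (unique) $\theta$ if and only if
\begin{itemize}
\item a value is $\bot$ exactly where its argument is absent from the fibre;
\item the other values belong to the target fibre;
\item the two maps so defined are mutually inverse;
\item they commute with the arrows of $\cc{C}$.
\end{itemize}
Each condition says that certain basic opens are empty. So $G_1$ is a closed subspace of the product of $G_0 \times G_0$ with a family of discrete spaces.
\end{proof}

\begin{definition}
The \emph{localic groupoid of phantom points} of $\cc{E}$, for the gauge $s$, is $\Ph_s(\cc{E}) = \cc{G}(p)$.
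\end{definition}

Lemma \ref{kernel} and proposition \ref{generic} give its universal property.

\begin{proposition} \label{universal}
Let $\cc{H}$ be a localic groupoid with $H_0$ ultraparacompact. Then $\mu$ induces an equivalence between $[\cc{H}, \Ph_s(\cc{E})]$ and the full subgroupoid of $[\cc{BH},\cc{E}]$ formed by the morphisms $f$ such that $f\pi$ is an $s$-bounded phantom point. \qed
\end{proposition}

By the Yoneda lemma, the choices made in the construction do not matter. Any two groupoids with ultraparacompact spaces of objects and with this property are related by continuous functors which are inverse up to continuous natural isomorphism. Such an equivalence, compatible with $\mu$, is unique up to unique isomorphism. In particular, for atomic $\cc{E}$ the groupoid $\Ph_{\aleph_0}(\cc{E})$ depends on $\cc{E}$ alone.

\begin{proposition} \label{enough}
The morphism $p: G_0 \to \cc{E}$ is an open surjection.
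\end{proposition}
\begin{proof}
It is open by \ref{booleanopen}. By \ref{generic}, it suffices to find one surjective $s$-bounded phantom point.

Take a surjection $q: B \to \cc{E}$ from a Boolean space. By \ref{ample} there is a cardinal $\lambda$ such that $q^*X$ embeds in $\gamma^*\lambda$ for all $X$ in the domain of $s$. Let $L$ be the space of injections $\lambda \to \mathbb{N}$. It is presented by the poset of finite partial injections, each of which is covered, for every $\xi < \lambda$, by its extensions defined at $\xi$. These covers are inhabited, so $B \times L \to B$ is a surjection by \ref{known} d) and b). Take a surjection $B' \to B \times L$ from a Boolean space, and let $q': B' \to \cc{E}$ be the composite surjection.

By \ref{ultra} and \ref{ample}, $q'$ is a phantom point. Over $B'$ there is a monomorphism $\gamma^*\lambda \to \gamma^*\mathbb{N}$, and every subobject is complemented. Hence $q'^*X$ has width $\leq \aleph_0 \leq s(X)$ for all $X$ in the domain of $s$.
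\end{proof}

\section{The fundamental theorems} \label{fundamental}

\subsection{Unpointed localic galois theory}

\begin{theorem}[\textbf{fundamental theorem, Boolean case}] \label{mainboolean}
Let $\cc{E}$ be a Boolean topos and $s$ any gauge. Then $\Ph_s(\cc{E})$ is a groupoid in prodiscrete spaces with open source and target maps, and the canonical morphism
$$\mu: \cc{B}\Ph_s(\cc{E}) \longrightarrow \cc{E}$$
is an equivalence. Conversely, if a topos $\cc{E}$ has a phantom point $p$ such that $\mu: \cc{BG}(p) \to \cc{E}$ is an equivalence, then $\cc{E}$ is Boolean.
\end{theorem}
\begin{proof}
The first part follows from \ref{generic}, \ref{enough} and \ref{known} a), b).

For the converse let $U \subset X$ in $\cc{E}$. It is the equalizer of the two inclusions of $X$ in the pushout $X' = X +_U X$. The sheaf $p^*X'$ embeds in a constant sheaf, so its diagonal is complemented. Hence $p^*U$ is complemented in $p^*X$. Complements are preserved by inverse images and by isomorphisms, so the complement of $p^*U$ is stable under the action of $\cc{G}(p)$. It is therefore a complement of $\mu^*U$ in $\mu^*X$. As $\mu$ is an equivalence, $U$ is complemented.
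\end{proof}

\begin{theorem}[\textbf{fundamental theorem, atomic case}] \label{mainatomic}
For a topos $\cc{E}$ the following are equivalent:
\begin{enumerate}
\item $\cc{E}$ is connected and atomic.
\item $\cc{E}$ is Boolean, and for every gauge $s$ the groupoid $\Ph_s(\cc{E})$ is connected and $\mu: \cc{B}\Ph_s(\cc{E}) \to \cc{E}$ is an equivalence.
\item $\cc{E}$ is the classifying topos of a connected groupoid in the category of prodiscrete spaces.
\end{enumerate}
The same holds if ``connected'' is omitted in (1) and replaced by ``locally transitive'' in (2) and (3).
\end{theorem}
\begin{proof}
An atomic topos is Boolean. The map $(d_0,d_1)$ of $\Ph_s(\cc{E})$ is the pullback along $p \times p$ of the diagonal of $\cc{E}$, so it is open by \ref{known} b), c). Then (2) follows from \ref{mainboolean} and \ref{transitive}. By \ref{generic}, (2) implies (3). By \ref{transitive}, (3) implies (1).
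\end{proof}

\subsection{Comparison with the pointed and the prodiscrete theories}

We disregard variance conventions, since a groupoid is isomorphic to its opposite.

\begin{proposition} \label{pointed}
Let $\cc{E}$ be a connected atomic topos and $\cc{G} = \Ph_s(\cc{E})$. The restriction of $\cc{G}$ to the discrete set of points of $G_0$ is equivalent to the full subgroupoid of $l\cc{P}oints(\cc{E})$ on the $s$-bounded points. For each point $a$ of $G_0$, the inclusion of the vertex group $lAut(pa)$ in $\cc{G}$ induces an equivalence of classifying topoi.
\end{proposition}
\begin{proof}
By \ref{generic}, the $s$-bounded points of $\cc{E}$ are, up to isomorphism, the points $pa$. The fibre of $G_1$ over $(a,b)$ classifies the natural isomorphisms between $(pa)^*$ and $(pb)^*$. This is the defining property of the hom-spaces of $l\cc{P}oints(\cc{E})$ \cite[\S 2]{D2}.

Every atom has global support, so its fibre at $pa$ is non-empty. Hence $pa$ is a surjection, and it is open by \ref{booleanopen}. By \ref{known} a), the composite $\cc{B}\,lAut(pa) \to \cc{BG} \to \cc{E}$ is an equivalence. So is the second arrow, and thus the first.
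\end{proof}

In the presence of a point, therefore, theorem \ref{mainatomic} with a large enough gauge specializes to \cite[VIII.3, Theorem 1]{JT}.

Recall that a \emph{Galois object} is a connected object $A$ which is a torsor under $Aut(A)$, and that a \emph{Galois topos} is a connected locally connected topos generated by such objects. It is atomic. If $X$ is an atom which receives an arrow from $A$, the canonical map
\begin{equation} \label{split}
A \times \gamma^* Hom(A,X) \longrightarrow A \times X
\end{equation}
is an isomorphism over $A$. The topos is the inverse limit of the topoi $Split(A)$ of objects split by $A$, and $Split(A) \simeq \cc{BG}_A$ for its discrete groupoid of points $\cc{G}_A$ \cite[\S 3.2 and 5.2.6]{D2}.

\begin{proposition} \label{galois}
Let $\cc{E}$ be a Galois topos. Let $\kappa$ be an infinite cardinal with $\kappa \geq |Hom(A,X)|$ for all Galois objects $A$ and all atoms $X$. For every localic groupoid $\cc{H}$ with $H_0$ ultraparacompact there are natural equivalences
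$$[\cc{H}, \Ph_\kappa(\cc{E})] \;\simeq\; [\cc{BH}, \cc{E}] \;\simeq\; \operatorname{bilim}_A \, [\cc{H}, \cc{G}_A].$$
Thus $\Ph_\kappa(\cc{E})$ is the bilimit of the $\cc{G}_A$ among the groupoids in prodiscrete spaces.
\end{proposition}
\begin{proof}
Let $q: Y \to \cc{E}$ be any morphism with $Y$ ultraparacompact. Given an atom $X$, choose a Galois object $A$ with an arrow $A \to X$. The sheaf $q^*A$ has a global section. Pulling back (\ref{split}) along it gives $q^*X \cong \gamma^*Hom(A,X)$. So $q$ is a $\kappa$-bounded phantom point, and the first equivalence follows from \ref{universal}. The second follows from \ref{discrete}.
\end{proof}

The groupoid of phantom points of \cite[\S 3.4]{D2} is the strict limit of the same system. By \ref{galois} it maps canonically to $\Ph_\kappa(\cc{E})$, and this map induces an equivalence of classifying topoi.

\subsection{Functoriality}

If the gauge is allowed to vary, all geometric morphisms act on the groupoids of phantom points.

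\begin{proposition} \label{onemorphism}
Let $f: \cc{E} \to \cc{F}$ be a morphism of Boolean topoi and $s$ a gauge on $\cc{E}$. For every large enough gauge $t$ on a given ample set of $\cc{F}$, there are a functor $\varphi: \Ph_s(\cc{E}) \to \Ph_t(\cc{F})$ and an isomorphism $\mu \circ \cc{B}\varphi \cong f\mu$. This pair is unique up to unique isomorphism. If the topoi are atomic and $f$ is connected, one can take $s = t = \kappa$.
\end{proposition}
\begin{proof}
Take $t$ bounding the phantom point $fp$ and apply \ref{universal}. A full and faithful inverse image between atomic topoi preserves atoms, which gives the last assertion.
\end{proof}

We now ask when one groupoid can be fixed for each topos. The answer does not depend on Booleanness, and for the general case we need the cover of Joyal and Tierney with $\mathbb{N}$ replaced by larger cardinals.

\begin{lemma} \label{jtgauge}
Let $\cc{E}$ be any topos, and $s$ a function from a generating set to the infinite cardinals. There are a space $Z$ and an open surjection $p: Z \to \cc{E}$ such that a morphism $q: Y \to \cc{E}$ factors through $p$ if and only if $q^*X$ is a subquotient of $\gamma^*s(X)$ for every $X$ in the domain of $s$.
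\end{lemma}
\begin{proof}
Let $p: Z \to \cc{E}$ classify the families of partial surjections from $\gamma^*s(X)$ to $X$. As a space in $\cc{E}$, it is presented by the poset of finite sets of assignments $(X,\xi) \mapsto x$, with $\xi < s(X)$, $x \in X$, and distinct pairs $(X,\xi)$. For each $X$ and each $x \in X$, such a set is covered by its extensions in which some $(X,\xi)$ has the value $x$. Since $s(X)$ is infinite and has decidable equality, there is always an unused $\xi$. So the covers are inhabited, and $p$ is an open surjection by \ref{known} d).

Since $p$ is localic, $Z$ is generated by subobjects of the objects $p^*X$. These are subquotients of constant objects, so $Z$ is a space.
\end{proof}

Let $\cc{K}$ be a class of topoi together with a class of morphisms between them. We assume that the morphisms are closed under composition and isomorphism, and include all equivalences between objects of $\cc{K}$. We take the natural isomorphisms as 2-cells, and allow choice for classes (for instance, by working in a universe).

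We call $\cc{K}$ \emph{locally small} if its morphisms between any two objects fall into a set of isomorphism classes. A \emph{functorial representation} of $\cc{K}$ is a pseudofunctor $R$ from $\cc{K}$ to the 2-category of localic groupoids, continuous functors and natural transformations, together with a pseudonatural equivalence $\cc{B}R(\cc{E}) \to \cc{E}$.

\begin{theorem}[\textbf{functoriality}] \label{functoriality}
$\cc{K}$ has a functorial representation if and only if it is locally small. In that case $R$ can be chosen so that:
\begin{enumerate}
\item if the objects of $\cc{K}$ are Boolean, each $R(\cc{E})$ is of the form $\Ph_s(\cc{E})$;
\item if $\cc{K}$ contains all the morphisms between its objects, the functors $[\cc{E},\cc{F}] \to [R(\cc{E}), R(\cc{F})]$ are equivalences.
\end{enumerate}
\end{theorem}
\begin{proof}
If $R$ exists, a morphism $f$ is determined up to isomorphism by $R(f)$. There is only a set of functors between two localic groupoids, so $\cc{K}$ is locally small.

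For the converse we treat the general case and the Boolean case together. For each $\cc{E}$ we choose a set $\cc{C}_{\cc{E}}$ of objects, and we use the following terms.
\begin{itemize}
\item In the general case $\cc{C}_{\cc{E}}$ is generating. A \emph{point} is any morphism from a space. A sheaf has \emph{size $\leq \kappa$} if it is a subquotient of $\gamma^*\kappa$. An object is \emph{$\kappa$-generated} if it is a quotient of a sum of at most $\kappa$ members of $\cc{C}_{\cc{E}}$.
\item In the Boolean case $\cc{C}_{\cc{E}}$ is ample. A point is a phantom point, and size means width. An object is $\kappa$-generated if it is a sum of at most $\kappa$ members of $\cc{C}_{\cc{E}}$.
\end{itemize}
In both cases, for infinite $\kappa$:

\smallskip
\noindent $(\dagger)$ \ If $X$ is $\kappa$-generated and $q^*C$ has size $\leq \kappa$ for all $C \in \cc{C}_{\cc{E}}$, then $q^*X$ has size $\leq \kappa$.
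\smallskip

Since $\cc{K}$ contains the equivalences, we may keep just one object in each equivalence class. Let $|\cc{E}|$ be the least infinite cardinal bounding the size of some site for $\cc{E}$. For each $\lambda$, the objects with $|\cc{E}| \leq \lambda$ now form a set. By local smallness there is a least infinite cardinal $h(\lambda)$ such that $f^*X$ is $h(\lambda)$-generated whenever $f: \cc{E} \to \cc{F}$ is in $\cc{K}$, $|\cc{E}|, |\cc{F}| \leq \lambda$ and $X \in \cc{C}_{\cc{F}}$. The function $h$ is monotone.

Call a point $q$ of $\cc{E}$ \emph{admissible} if
$$q^*f^*X \text{ has size } \leq h(|\cc{F}|) \quad \text{for all } f: \cc{E} \to \cc{F} \text{ in } \cc{K} \text{ and all } X \in \cc{C}_{\cc{F}}.$$
As $\cc{K}$ is closed under composition, its morphisms take admissible points to admissible points.

We claim that the conditions with $|\cc{F}| > |\cc{E}|$ are redundant. The condition for $f = id$ says that $q^*C$ has size $\leq h(|\cc{E}|) \leq h(|\cc{F}|)$ for $C \in \cc{C}_{\cc{E}}$. The object $f^*X$ is $h(|\cc{F}|)$-generated by the definition of $h$. So $(\dagger)$ proves the claim.

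Up to isomorphism, the remaining conditions form a set. Let $s_{\cc{E}}$ assign to each object $f^*X$ occurring in this set the least of the bounds imposed on it. The domain of $s_{\cc{E}}$ contains $\cc{C}_{\cc{E}}$, and the admissible points are exactly those bounded by $s_{\cc{E}}$. By \ref{jtgauge}, or by \ref{generic} and \ref{enough}, there is an admissible open surjection $p_{\cc{E}}$ through which all admissible points factor. Put $R(\cc{E}) = \cc{G}(p_{\cc{E}})$. Then $\mu: \cc{B}R(\cc{E}) \to \cc{E}$ is an equivalence.

For $f: \cc{E} \to \cc{F}$ in $\cc{K}$ the point $fp_{\cc{E}}$ is admissible, so it factors through $p_{\cc{F}}$. By \ref{kernel} we can choose a functor $R(f)$ and an isomorphism $\mu \circ \cc{B}R(f) \cong f\mu$. By the full faithfulness in \ref{kernel}, there are unique images of the 2-cells, and unique isomorphisms $R(g)R(f) \cong R(gf)$ and $R(id) \cong id$, compatible with the chosen isomorphisms. Uniqueness also gives the coherence conditions. This constructs $R$ and proves (1).

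In the situation of (2), the full and faithful functor
$$[R(\cc{E}),R(\cc{F})] \longrightarrow [\cc{B}R(\cc{E}),\cc{F}] \simeq [\cc{E},\cc{F}]$$
takes $R(f)$ to $f$, up to isomorphism. So it is an equivalence, with inverse $R$.
\end{proof}

\begin{corollary} \label{examples} \leavevmode
\begin{enumerate}
\item Connected atomic topoi, with all morphisms, have no functorial representation by localic groupoids of any kind.
\item Galois topoi, with all morphisms, have a functorial representation by groupoids of phantom points, which is a full embedding of 2-categories.
\item Boolean topoi, with connected morphisms, have a functorial representation by groupoids of phantom points.
\end{enumerate}
\end{corollary}
\begin{proof}
(1) The Schanuel topos is connected and atomic, and its points are the infinite sets \cite[D3.4]{J}. So there is a proper class of non-isomorphic morphisms from $\cc{S}$ to it.

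(2) By \ref{mainboolean} and \ref{galois}, $[\cc{E},\cc{F}] \simeq [\Ph_{\aleph_0}(\cc{E}), \Ph_\kappa(\cc{F})]$ for large $\kappa$, and the latter groupoid is small.

(3) Let $f: \cc{E} \to \cc{F}$ be connected and $X \in \cc{F}$. Write $f^*X$ as a sum of non-initial members of a fixed ample set. If some member occurs $\lambda$ times, with $\lambda$ infinite, then $f^*X$ has at least $\lambda$ automorphisms. But $Aut(f^*X) \cong Aut(X)$. So, as $f$ varies, $f^*X$ ranges over a set of isomorphism classes. Since $f$ is determined by the restriction of $f^*$ to a small site, the same holds for $f$.
\end{proof}

\section{Galois topoi without points} \label{pointless}

\subsection{At most $\aleph_1$ generators}

For a Galois object $B$ in a Galois topos, let $\cc{C}_B$ be the category of atoms which receive an arrow from $B$. Every endomorphism of $B$ is invertible, and $Hom(B,-)$ sends the arrows of $\cc{C}_B$ to surjections. An arrow $B' \to B$ of Galois objects induces an isomorphism $Hom(B,-) \cong Hom(B',-)$ on $\cc{C}_B$ \cite[\S\S 3.2, 3.3]{D2}.

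\begin{proposition} \label{alephone}
A Galois topos generated by at most $\aleph_1$ Galois objects has a point.
\end{proposition}
\begin{proof}
Let $(A_\alpha)_{\alpha < \omega_1}$ be the generators. We work in a small skeleton $\cc{C}$ of the category of atoms. For finite $F \subset \omega_1$ let $B_F$ be a component of the torsor $\prod_{\alpha \in F} A_\alpha$. The components are permuted transitively by the group, and each is a torsor under its stabilizer. So $B_F$ is a Galois object, and there is an arrow $B_{F'} \to B_F$ whenever $F \subset F'$.

For $\alpha \leq \omega_1$ let $\cc{C}_\alpha$ be the union of the $\cc{C}_{B_F}$ with $F \subset \alpha$. Then $\cc{C}_{\omega_1} = \cc{C}$. Call a functor $P: \cc{C}_\alpha \to \cc{S}$ \emph{good} if its restriction to each of these $\cc{C}_{B_F}$ is isomorphic to $Hom(B_F,-)$. In that case every element of $P(B_F)$ induces such an isomorphism, and $P$ sends all arrows to surjections.

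Let $\alpha$ be countable. Choose a cofinal sequence $F_0 \subset F_1 \subset \cdots$ of finite subsets of $\alpha$, and arrows $B_{F_{n+1}} \to B_{F_n}$. The functor $\operatorname{colim}_n Hom(B_{F_n},-)$ is good. Any good $P$ is isomorphic to it, because we can choose a compatible sequence of elements of the sets $P(B_{F_n})$. So good functors on $\cc{C}_\alpha$ exist and are all isomorphic.

It follows that a good functor $P$ on $\cc{C}_\alpha$ extends strictly to a good functor on $\cc{C}_{\alpha+1}$. Indeed, take any good functor on $\cc{C}_{\alpha+1}$, and transport it along an isomorphism of its restriction with $P$. Taking unions at limit ordinals, we obtain a good functor on $\cc{C}$.

This functor sends arrows to surjections. Its category of elements is a directed union of categories with an initial object, so it is cofiltered. Hence it is a point of the atomic site $\cc{C}$.
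\end{proof}

\subsection{An example with $\aleph_2$ generators}

Let $S$ be an infinite set, and call \emph{triple} a subset of $S$ with three elements. For $\sigma \subset S$ with $1 \leq |\sigma| \leq 3$, let $D_\sigma$ be the $\mathbb{F}_2$-vector space with basis the triples containing $\sigma$. For $\sigma \subset \tau$ there is a projection $D_\sigma \to D_\tau$, which kills the triples not containing $\tau$. For finite $F \subset S$ consider the complex
$$K^0(F) \xrightarrow{\ \delta\ } K^1(F) \xrightarrow{\ \delta\ } K^2(F), \qquad K^n(F) = \bigoplus_{\sigma \subset F,\ |\sigma| = n+1} D_\sigma,$$
where $\delta$ is the sum of the projections. For $F \subset F'$, forgetting components gives a map of complexes $K(F') \to K(F)$, written $x \mapsto x|_F$.

The complex $K(F)$ is the direct sum, over all triples $t$, of the cochain complex of the simplex with vertex set $t \cap F$. Therefore it is exact at $K^1(F)$, the second $\delta$ is surjective, and the kernel $N_F$ of the first $\delta$ has a basis indexed by the triples which meet $F$. The restriction $N_{F'} \to N_F$ is the evident projection, so it is surjective.

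Let $1_F \in K^2(F)$ be the sum of all the triples contained in $F$. Define a discrete groupoid $\Gamma_F$ as follows.
\begin{itemize}
\item Its objects are the $x \in K^1(F)$ with $\delta x = 1_F$.
\item Its arrows $x \to x'$ are the $g \in K^0(F)$ with $\delta g = x + x'$. Composition is addition.
\end{itemize}
By the preceding remarks $\Gamma_F$ is non-empty and connected, with vertex groups $N_F$. Restriction gives functors $\Gamma_{F'} \to \Gamma_F$ which are surjective on vertex groups. So the morphisms $\cc{B}\Gamma_{F'} \to \cc{B}\Gamma_F$ are connected and locally connected. A cofiltered limit of Galois topoi along such morphisms is a Galois topos \cite[5.2.3]{D2}. Thus
$$\cc{E}_S = \lim\nolimits_F \, \cc{B}\Gamma_F$$
is a Galois topos. By the construction of the inverse limit site \cite[1.1.1]{D2}, it is generated by $|S|$ Galois objects, the inverse images of the regular representations of the groups $N_F$.

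\begin{theorem} \label{nopoints}
Let $\lambda$ be an infinite cardinal and $|S| = \lambda^{++}$. There is no morphism to $\cc{E}_S$ from a non-empty space with fewer than $\lambda$ opens. In particular, for $|S| = \aleph_2$ the Galois topos $\cc{E}_S$ has no points.
\end{theorem}
\begin{proof}
Suppose $Y \to \cc{E}_S$ is such a morphism. Replacing $Y$ by its double negation subspace, we may assume that $Y$ is Boolean. By \ref{ultra} and \ref{discrete}, $[Y,\cc{E}_S]$ is the bilimit of the groupoids $[Y,\Gamma_F]$. So there are maps into discrete spaces, $x_F: Y \to K^1(F)$ and $g_{F,F'}: Y \to K^0(F)$ for $F \subset F'$, such that
$$\delta x_F = 1_F, \qquad \delta g_{F,F'} = x_F + x_{F'}|_F, \qquad g_{F,F''} = g_{F,F'} + g_{F',F''}|_F.$$

We first make this family strictly compatible. Since $K^0(F) = \bigoplus_{a \in F} K^0(\{a\})$, there is a map $h_F: Y \to K^0(F)$ with components $g_{\{a\},F}$. The third equation gives $h_{F'}|_F = h_F + g_{F,F'}$. Put $y_F = x_F + \delta h_F$. Then $\delta y_F = 1_F$, and
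$$y_{F'}|_F = x_{F'}|_F + \delta h_F + \delta g_{F,F'} = x_F + \delta h_F = y_F.$$

For $a \neq b$, the map $y_{\{a,b\}}: Y \to D_{\{a,b\}}$ takes fewer than $\lambda$ values on non-empty opens, and each value is a finite sum of triples. Let $\phi(a,b)$ be the set of those $c$ such that $\{a,b,c\}$ occurs in one of these values. Then $|\phi(a,b)| < \lambda$.

Let $t = \{a,b,c\}$ be a triple. The components of $y_t$ are $y_{\{a,b\}}$, $y_{\{a,c\}}$ and $y_{\{b,c\}}$. All three are constant on some non-empty open. There, the equation $\delta y_t = 1_t$ says that their coefficients at $t$ add up to $1$. Hence
\begin{equation} \label{nofree}
c \in \phi(a,b) \quad \text{or} \quad b \in \phi(a,c) \quad \text{or} \quad a \in \phi(b,c).
\end{equation}

This contradicts Kuratowski's free set theorem \cite{Ku}, whose argument we recall. Take disjoint subsets $S_0, S_1, S_2$ of $S$ of cardinalities $\lambda, \lambda^+, \lambda^{++}$. Choose $c \in S_2$ outside all the sets $\phi(a,b)$ with $a \in S_0$ and $b \in S_1$; their union has at most $\lambda^+$ elements. Choose $b \in S_1$ outside all the sets $\phi(a,c)$ with $a \in S_0$; their union has at most $\lambda$ elements. Finally choose $a \in S_0$ outside $\phi(b,c)$. Then (\ref{nofree}) fails.
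\end{proof}

\begin{comment}
The argument of \cite[\S 3]{D3} writes a Galois topos as the bilimit of a 2-filtered system of pointed topoi. The points commute with the transition functors $u^*$. However, the 2-cells $\theta_{vu}$ of the system act on the fibres by permutations, denoted $\eta$ there, which need not be identities. This happens already for the two automorphisms of the regular representation of $\mathbb{Z}/2$. So the points, with the given identifications, do not form a cone, and they do not induce a point of the bilimit.
\end{comment}

\begin{comment}
The obstruction in \ref{nopoints} can be read as a class in $\lim^2_F N_F$. The appearance of $\aleph_2$ parallels Mitchell's theorem on the cohomological dimension of directed sets \cite{Mi}, and the threshold for the existence of atomic models of first order theories \cite{LS}.
\end{comment}

\section{Summary and conclusions}

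The representation theorems for connected topoi now read as follows. The first three rows are in \cite{D2}, and the last is theorem \ref{mainatomic}.

\medskip
\begin{center}
\begin{tabular}{l|l}
\emph{topos} & \emph{connected groupoid} \\ \hline
pointed Galois & discrete objects, prodiscrete vertex groups \\
Galois & inverse limit of discrete groupoids \\
pointed atomic & discrete objects \\
atomic & prodiscrete spaces of objects and of arrows
\end{tabular}
\end{center}
\medskip

The groupoid of phantom points covers all four rows (\ref{pointed}, \ref{galois}). The theory is sharp in three respects.

\smallskip
1. It holds for all Boolean topoi and for no others (\ref{mainboolean}).

2. The space of objects cannot in general be taken discrete, or even to have a point, and no single space serves for all Galois topoi (\ref{nopoints}). The first two rows differ exactly from $\aleph_2$ generators on (\ref{alephone}, \ref{nopoints}).

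3. With variable gauges, every geometric morphism is induced by a continuous functor (\ref{onemorphism}). With one groupoid for each topos, phantom points give a functorial representation of a class $\cc{K}$ of Boolean topoi whenever any localic groupoids do (\ref{functoriality}).

\end{document}
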